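# Relative Modular Categories and Nichols Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the non-semisimple quantum invariants of Costantino, Geer, and Patureau come from Nichols algebras. We first show that every abelian relative modular category with finitely generated periodicity group is the category of Yetter–Drinfeld modules over a connected Hopf algebra in a semisimple braided category. This Hopf algebra then degenerates to a Nichols algebra without changing the invariants of closed 3-manifolds. In characteristic zero, relative modular categories whose highest weights form a group come from Heckenberger's list.

## Preface

The quantum invariants of Costantino, Geer, and Patureau [CGP14] are defined for closed 3-manifolds equipped with a cohomology class. For unrolled quantum $\mathfrak{sl}_2$ they were extended to graded TQFTs in [BCGP16]. De Renzi [De17] then isolated the algebraic input which yields a graded extended TQFT, and called it a *relative modular category*. This is a ribbon category which is graded by an abelian group $G$, semisimple in generic degrees, finite up to the action of a periodicity group $Z$, and non-degenerate. The axioms make no reference to weights, Borel subalgebras, or generators.

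The standard examples come from unrolled quantum groups and supergroups [CGP14, DGP20, PY26], and they have all of these. Each is obtained from a semisimple category of weights by adding raising and lowering operators. Creutzig, Lentner, and Rupert [CLR23] and Lentner [Le25] gave criteria for recognizing categories of this kind. Their criteria start from a suitable commutative algebra, which in applications is supplied by a free field realization.

### Main results

Two questions arise at this point.

1. Does every relative modular category have a triangular decomposition, or can it produce an extended TQFT of a different nature?
2. On which algebraic data do the invariants $\mathrm{CGP}_{\mathcal C}$ depend?

We answer both, assuming throughout that $\mathcal C$ is abelian and that $Z$ is finitely generated. The ground field $\Bbbk$ is algebraically closed, of any characteristic. We fix a homomorphism $\xi:Z\to\mathbb R$ with finite kernel, which plays the role of a choice of positive roots.

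**Theorem A.** *Let $\mathcal C$ be a modular $G$-category relative to $(Z,X)$. There exist a semisimple braided tensor category $\mathcal T$ with a twist, graded by $G\times\mathbb R$, and a Hopf algebra $B=\mathbb 1\oplus B^+$ in $\mathcal T_0$, with $B^+$ in negative real degrees, such that*
$$\mathcal C\simeq{}^B_B\mathcal{YD}(\mathcal T)$$
*as braided $G$-categories. The forgetful functor $\mathcal C\to\mathcal T$ is pivotal. The simple objects of $\mathcal C$ correspond bijectively to the simple objects $x$ of $\mathcal T$, and in generic degrees they are the Verma modules $B\otimes x$. The only simple objects which are transparent in $\mathcal T_0$ are those coming from $Z$.*

Thus, modulo $Z$, the *Cartan category* $\mathcal T$ is finite and non-degenerate, like the input of the semisimple theory. All the non-semisimplicity is carried by $B$.

**Theorem B.** *There is an object $v\in\mathcal T_0$ whose Nichols algebra $\mathfrak B(v)$ is isomorphic to $B$ as an object, such that $\mathcal C'={}^{\mathfrak B(v)}_{\mathfrak B(v)}\mathcal{YD}(\mathcal T)$ is a modular $G$-category relative to $(Z,X)$, and*
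$$\mathrm{CGP}_{\mathcal C}(M,T,\omega,n)=\mathrm{CGP}_{\mathcal C'}(M,T,\omega,n)$$
*for every admissible closed 3-manifold in which $T$ is empty or is a link colored by generic simple objects.*

These invariants are therefore determined by semisimple data together with a single object $v$. In the first significant case we can say more. Heights of objects are defined in Section 2.1.

**Theorem C.** *Suppose that $\Bbbk$ has characteristic zero, and that every simple object of $\mathcal C_0$ of height zero comes from $Z$. Then all simple objects of $\mathcal T$ are invertible, and $B$ is itself a finite-dimensional Nichols algebra of diagonal type.*

Such Nichols algebras were classified in [He09]. Outside this case we do not prove that $B$ itself is a Nichols algebra. In characteristic zero this is a form of the Andruskiewitsch–Schneider conjecture; see [AS26] for recent work on that conjecture, which is not used here. Nor do we classify the pairs $(\mathcal T,v)$ which occur.

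### Where to find a Borel subalgebra inside a relative modular category

For unrolled quantum $\mathfrak{sl}_2$ the periodicity group shifts weights. Consequently, the highest weight of a module is the rate at which the composition factors of its tensor powers drift along $Z$. The dual Verma module of weight zero is the largest submodule of the injective hull of $\mathbb 1$ whose other composition factors have negative highest weight. Both descriptions make sense in every relative modular category. The second one always defines a commutative algebra $A$, whose modules replace the representations of a Borel subalgebra.

### Outline of the construction

The main difficulty is to show that $A$ is large enough, so that simple $A$-modules have a single weight. We do this by filtering morphisms by the height of their image. This produces an algebra without zero divisors, and a Perron–Frobenius argument shows that it is simple. That argument is adapted from [KMMZ19] and [CSZ25], and goes back to [EO04]. The semisimplicity of $\mathcal T$ then follows from a Verlinde formula.

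Once $A$ is available, the passage to Yetter–Drinfeld modules through an associated graded functor follows the strategy of [CLR23, Le25], which builds on [Sc01]. For Theorem B we move $B$ to a closed orbit in the variety of Hopf algebra structures. For invariant theory on such varieties in the semisimple setting, see [Me17].

### Structure of the exposition

Chapter 1 recalls the definition and proves the Verlinde formula. Chapter 2 introduces heights and the exactness criterion. Chapters 3 and 4 construct $A$ and $\mathcal T$. Chapter 5 proves Theorem A, and Chapter 6 proves Theorems B and C.

## Chapter 1. Relative modular categories

This chapter fixes notation and extracts the consequences of modularity that we need.

### 1.1. Main definition

Tensor categories are understood as in [EGNO15]: they are abelian, locally finite, and rigid, with simple unit. The tensor product is biexact, and projective objects form a tensor ideal. When there are enough projective objects, they coincide with the injective ones.

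In a ribbon category, let
$$\Gamma_W(Y)=\mathrm{tr}_{\mathrm r}(c_{W,Y}\,c_{Y,W})\in\mathrm{End}(Y)$$
be the operator which encircles $Y$ by $W$. It is natural in $Y$. If $U$ is simple, then $\Gamma_W(U)$ is a scalar $\chi_U(W)$, which is multiplicative in $W$ and additive on exact sequences.

Let $X=-X$ be a subset of an abelian group $G$, such that finitely many translates of $X$ never cover $G$. Elements outside $X$ are *generic*, and so are objects of such degrees.

**Definition 1.1** ([De17]). A *modular $G$-category relative to $(Z,X)$* is a ribbon tensor category $\mathcal C=\bigoplus_{g\in G}\mathcal C_g$, with all $\mathcal C_g\neq0$, together with a monoidal functor $\sigma:Z\to\mathcal C_0$ and a non-zero modified trace $\mathrm t$ on projective objects, such that:

1. The objects $\sigma(k)$ have trivial twist and act freely on isomorphism classes of simple objects. Their double braiding with $\mathcal C_g$ is a scalar $\psi(g,k)$, bilinear in $g$ and $k$.
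2. For generic $g$, the category $\mathcal C_g$ is semisimple, with a finite set $\Theta_g$ of representatives for the $Z$-orbits of simple objects.
3. Set $\mathrm d(U)=\mathrm t_U(\mathrm{id})$ and $E_h=\sum_{U\in\Theta_h}\mathrm d(U)\Gamma_U$. There is $\zeta\neq0$ such that, for all generic $g,h$ and all $V,V'\in\Theta_g$,
$$\mathrm d(V)\,E_h(V\otimes V'^*)=\delta_{V,V'}\,\zeta\;\mathrm{coev}_V\circ\mathrm{ev}'_V. \tag{1.1}$$

Here $\mathrm{ev}'_V:V\otimes V^*\to\mathbb 1$ is the right evaluation. The numbers $\mathrm d(V)$ are non-zero [De17, Section 1.4].

**Remark 1.2.** Given $g$, choose $a$ such that $a$ and $g+a$ are generic, and let $V\in\Theta_a$. Every $Y\in\mathcal C_g$ is a quotient of the projective object $(Y\otimes V)\otimes V^*$, where $Y\otimes V$ is a sum of generic simple objects. Hence $\mathcal C$ has enough projectives, and every $\mathcal C_g$ has finitely many $Z$-orbits of simple objects.

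### 1.2. Verlinde formula

Fix a generic $h$, and set $\nu(k)=\psi(h,k)\dim\sigma(k)$. Let $K_h$ be the Grothendieck group of $\mathcal C_0$, tensored with $\Bbbk$, modulo the relations $[Y\otimes\sigma(k)]=\nu(k)[Y]$. Representatives $S$ of the orbits of simple objects give a basis of $K_h$. For $U\in\Theta_h$, the character $\chi_U$ is well defined on $K_h$.

**Lemma 1.3.**

1. *The space $K_h$ is spanned by classes of projective objects.*
2. *Every simple object which is transparent in $\mathcal C_0$ is isomorphic to some $\sigma(k)$.*
3. *For every generic simple $V$, there is $U\in\Theta_h$ with $\chi_V(U)\neq0$.*

*Proof.* We claim that every projective $P\in\mathcal C_0$ satisfies
$$\sum_{U\in\Theta_h}\mathrm d(U)^2\chi_U(P)=\zeta\sum_{k\in Z}\nu(k)\dim\mathrm{Hom}(P,\sigma(k)). \tag{1.2}$$
Cyclicity and the partial trace property give $\mathrm t_P(\Gamma_U(P))=\mathrm d(U)\chi_U(P)$. So the left-hand side is $\mathrm t_P(E_h)$.

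An indecomposable $P$ is a summand of some $V\otimes V'^*\otimes\sigma(k)$, on which the image of $E_h$ is $0$ or $\sigma(k)$. Hence $E_h(P)=0$ unless the top of $P$ lies in $\sigma(Z)$. The projective cover $P_0$ of $\mathbb 1$ is the only such summand of $V\otimes V^*$, so (1.1) gives $\mathrm t_{P_0}(E_h)=\zeta$. Tensoring with $\sigma(k)$ multiplies this by $\nu(k)$, which proves (1.2).

Apply (1.2) to $P(S)\otimes S'^*$, where $P(S)$ is the projective cover of $S$. For orbit representatives $S,S'$ we get
$$\sum_U\mathrm d(U)^2\chi_U(P(S))\,\chi_U(S'^*)=\zeta\,\delta_{S,S'}.$$
So the classes $[P(S)]$ form a basis of $K_h$, which proves (1). It also follows that the $\chi_U$ separate the points of $K_h$.

Let $S$ be transparent in $\mathcal C_0$. Every $U'\in\Theta_h$ is a summand of $W\otimes U$ for some $W\in\mathcal C_0$, and $\Gamma_S(W\otimes U)=\mathrm{id}_W\otimes\Gamma_S(U)$. So $\chi_U(S)$ is independent of $U$, and $[S]$ is a multiple of $[\mathbb 1]$. This proves (2).

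Finally, (1.2) applied to $V\otimes V^*$ gives some $U$ with $\chi_U(V)\neq0$. Since $\mathrm d(U)\chi_U(V)=\mathrm d(V)\chi_V(U)$, this proves (3). ∎

## Chapter 2. Heights and exactness

This chapter provides a substitute for highest weights, and a criterion for projectivity in module categories.

### 2.1. Height functions

**Proposition 2.1.** *There is a real-valued function $\mathrm{ht}$ on non-zero objects of $\mathcal C$ such that $\mathrm{ht}\,Y$ is the maximal height of a composition factor of $Y$, and*
$$\mathrm{ht}(Y\otimes W)=\mathrm{ht}\,Y+\mathrm{ht}\,W,\qquad \mathrm{ht}\,\sigma(k)=\xi(k).$$

*Proof.* Choose a function $f$ on simple objects of $\mathcal C_0$ with $f(S\otimes\sigma(k))=f(S)+\xi(k)$. Extend it to non-zero objects by taking the maximum over composition factors. Since there are finitely many orbits, there is a constant $C$ with
$$|f(Y\otimes W)-f(Y)-f(W)|\le C$$
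for all simple $Y,W$, and hence for all non-zero $Y,W$. Therefore $\mathrm{ht}\,Y=\lim f(Y^{\otimes n})/n$ exists and differs from $f(Y)$ by at most $C$. It is additive because $\mathcal C$ is braided, and $\mathrm{ht}\,\sigma(k)=\xi(k)$.

Let $S_i$ be the composition factors of $Y$. Then $f(Y^{\otimes n})$ is the maximum of $f(\bigotimes S_i^{\otimes n_i})$ over $\sum n_i=n$. This is within $C$ of $n\max\mathrm{ht}\,S_i$, so $\mathrm{ht}\,Y=\max\mathrm{ht}\,S_i$.

Now consider the commutative monoid of isomorphism classes of non-zero homogeneous objects. The group completion of its degree zero part embeds in its group completion, because $Y\otimes W\cong Y'\otimes W$ implies $Y\otimes(W\otimes W^*)\cong Y'\otimes(W\otimes W^*)$. Since $\mathbb R$ is divisible, $\mathrm{ht}$ extends additively to all degrees. The maximum property in $\mathcal C_g$ follows by tensoring with a non-zero object of $\mathcal C_{-g}$, and it defines $\mathrm{ht}$ on inhomogeneous objects. ∎

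We set $\mathrm{ht}\,0=-\infty$, and call $Y$ *negative* if $\mathrm{ht}\,Y<0$.

**Remark 2.2.** Only finitely many simple objects of $\mathcal C_0$ have height zero, because $\ker\xi$ is finite. The heights occurring in $\mathcal C_0$ form a monoid made of finitely many cosets of $\xi(Z)$, and hence a group. Therefore, for every non-zero homogeneous $Y$, there is $Y'$ such that $Y\otimes Y'$ lies in $\mathcal C_0$ and has height zero.

### 2.2. Exact module categories

The following is a periodic version of an argument in [KMMZ19, CSZ25].

**Lemma 2.3.** *Let $\mathcal F$ be a braided tensor category with enough projectives, in which some group of invertible objects has finitely many orbits on simple objects. Let $\mathcal M$ be a locally finite abelian module category over $\mathcal F$, with biexact action and enough projectives. Suppose that every projective object of $\mathcal M$ embeds in a finite sum of objects $Y\triangleright L$ with $L$ simple. Then $P\triangleright M$ is projective for every projective $P\in\mathcal F$ and every $M\in\mathcal M$.*

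*Proof.* The objects of $\mathcal F$ act by commuting operators on the real vector space with basis the orbits $[P_a]$ of indecomposable projective objects. The action of an object depends only on its composition factors. The sum of a set of orbit representatives of simple objects acts by a positive matrix, since $P_b$ is a summand of $(P_b\otimes P_a^*)\otimes P_a$. Let $\rho=\sum r_a[P_a]$, with all $r_a>0$, be its Perron–Frobenius eigenvector. Then $Y\rho=\phi(Y)\rho$ for every $Y$, for some scalar $\phi(Y)$.

For $Q\in\mathcal M$ projective, let $\ell(Q)$ be the number of its indecomposable summands, and set
$$w(Q)=\sum_a r_a\,\ell(P_a\triangleright Q).$$
Then $w(Q)>0$ for $Q\ne0$, and $w(Y\triangleright Q)=\phi(Y)w(Q)$. For $N\in\mathcal M$ with projective cover $Q$, set $\beta(N)=w(Q)$. We have
$$\beta(Y\triangleright N)\le\phi(Y)\beta(N),$$
with equality only if $Y\triangleright Q\to Y\triangleright N$ is a projective cover. On the other hand, $P_a\rho=\phi(P_a)\rho$ gives
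$$\sum_{a,b}r_ar_b\,\beta(P_a\triangleright P_b\triangleright M)=\sum_{a,b}r_ar_b\,\phi(P_a)\,\beta(P_b\triangleright M).$$
So equality holds term by term.

Let $Q\to P_b\triangleright M$ be a projective cover, with kernel $K$. We have shown that it remains a projective cover after applying any projective $P$. Hence every morphism from $P\triangleright Q$ to a simple object $L$ vanishes on $P\triangleright K$. By adjunction, every morphism $Q\to P\triangleright L$ vanishes on $K$, for all projective $P$. Every object of $\mathcal F$ embeds in a projective one, so the hypothesis forces $K=0$. ∎

## Chapter 3. Borel algebras

In this chapter we construct the commutative algebra $A$, and we prove that every object pairs into it with an object of complementary height.

### 3.1. Construction

Let $J_0$ be the injective hull of $\mathbb 1$.

**Definition 3.1.** The *Borel algebra* $A\subset J_0$ is the preimage of the largest negative subobject of $J_0/\mathbb 1$.

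Every non-zero subobject of $A$ contains $\mathbb 1$, so every morphism from a negative object to $A$ is zero. Suppose that $\mathbb 1\subset Y$ has negative quotient. Then the inclusion $\mathbb 1\to A$ extends uniquely to $Y$. Indeed, it extends to $Y\to J_0$, the image lies in $A$ by definition, and two extensions differ by a morphism $Y/\mathbb 1\to A$.

Existence for $Y=A\otimes A$ defines a product. Uniqueness shows that it is unital, associative, and commutative. The algebra $A$ is simple as a module over itself.

Let $\mathcal E$ be the category of right $A$-modules. The height of a module is that of its underlying object. A module $x$ is *local* if its action is invariant under the double braiding of $x\otimes A$.

**Lemma 3.2.** *Let $M,N\in\mathcal E$. Suppose that $\mathrm{ht}\,M\le\lambda$, and that $N$ has no non-zero subobject in $\mathcal C$ of height less than $\lambda$. Then every morphism $M\to N$ in $\mathcal C$ is $A$-linear. If $M=N$, then $M$ is local.*

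*Proof.* In both cases the defect is a morphism $M\otimes A\to N$ which vanishes on $M\otimes\mathbb 1$. It factors through $M\otimes(A/\mathbb 1)$, whose height is less than $\lambda$, so it is zero. ∎

### 3.2. Modules

We recall some standard facts [Pa95, Sc01]. A module $N$ becomes a bimodule by composing its action with $c_{N,A}^{-1}$, and $\otimes_A$ makes $\mathcal E$ monoidal. The functor
$$\Phi:\mathcal C\to\mathcal E,\qquad \Phi(Y)=Y\otimes A,$$
is exact and monoidal, with $\Phi(Y)\otimes_AM=Y\otimes M$. The morphisms $c_{Y,M}$ give $\Phi(Y)$ a half-braiding $e$, and they lift $\Phi$ to a braided functor into the Drinfeld center of $\mathcal E$.

If $x$ is local, then $c_{M,x}$ descends to an isomorphism
$$\gamma_{M,x}:M\otimes_Ax\to x\otimes_AM$$
in $\mathcal E$. These isomorphisms are natural in both variables, satisfy the hexagon identities, and obey $\gamma_{\Phi(Y),x}=e_{\Phi(Y),x}$.

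**Proposition 3.3.** *The category $\mathcal E$ is a tensor category with enough projectives, and $\mathrm{Ext}^1_{\mathcal E}(N,A)=0$ for every negative $N$.*

*Proof.* The projective modules are the summands of the modules $P\otimes A$ with $P$ projective. Let $P\in\mathcal C_g$, and let $L$ be a simple module of degree $g$. The mate $A\to L^*\otimes L$ of the action is a non-zero morphism of modules, so it is injective. Hence $P\otimes A$ embeds in $(P\otimes L^*)\otimes L$, and Lemma 2.3 applies to $\mathcal E$ over $\mathcal C_0$.

It follows that tensoring with the central object $\Phi(P_0)$ splits all short exact sequences in $\mathcal E$. This functor is exact and faithful, so $\otimes_A$ is biexact. Free modules are rigid. By biexactness, the cokernel of a morphism between rigid objects is rigid, with dual the kernel of the dual morphism. So $\mathcal E$ is a tensor category.

In an extension $0\to A\to M\to N\to0$ with $N$ negative, the quotient $M/\mathbb 1$ is negative. The resulting morphism $M\to A$ is the identity on $A$ by uniqueness, and it is $A$-linear by Lemma 3.2. ∎

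### 3.3. Pairings

**Proposition 3.4.** *For every non-zero homogeneous $Y\in\mathcal C$, there exist $W\in\mathcal C$ with $\mathrm{ht}\,W\le-\mathrm{ht}\,Y$ and a non-zero morphism $Y\otimes W\to A$.*

*Proof.* By Remark 2.2 we may assume that $Y\in\mathcal C_0$ and $\mathrm{ht}\,Y=0$.

*Step 1: an algebra without zero divisors.* Let $\mathcal F=\mathcal C_0\boxtimes\mathcal C_0^{\mathrm{op}}$. The second factor has reversed morphisms and the same tensor product, and we write $\overline W$ for its objects. The category $\mathcal F$ satisfies the hypotheses of Lemma 2.3. Its indecomposable projective objects are the $P\boxtimes\overline J$, with $P$ indecomposable projective and $J$ indecomposable injective.

The canonical algebra $\mathbb L$ is the ind-object of $\mathcal F$ with
$$\mathrm{Hom}(W\boxtimes\overline{W'},\mathbb L)=\mathrm{Hom}(W,W'),$$
whose product is the tensor product of morphisms [EGNO15, Section 7.9]. Its subobjects are the subfunctors of its restriction to projective objects. Define $\mathbb L_{\le0}$ and $\mathbb L_{<0}$ by imposing $\mathrm{ht}(\mathrm{im}\,f)\le0$ and $\mathrm{ht}(\mathrm{im}\,f)<0$ on morphisms $f:P\to J$. Since
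$$\mathrm{im}(f\otimes f')=\mathrm{im}\,f\otimes\mathrm{im}\,f',$$
the first is a subalgebra and the second is an ideal in it. The algebra $R=\mathbb L_{\le0}/\mathbb L_{<0}$ has three properties.

(a) *It has finite length, and its composition factors $S\boxtimes\overline{S'}$ satisfy $\mathrm{ht}\,S\le0$.* Indeed, a non-zero morphism $P\boxtimes\overline J\to R$ is the class of some $f$ whose image has height zero. So both $P$ and $J$ contain one of the finitely many simple objects of height zero. Each of these occurs in only finitely many indecomposable projective or injective objects. Moreover, if $P=P(S)$, then $S$ is a quotient of $\mathrm{im}\,f$.

(b) *The product of two non-zero subobjects is non-zero, and right ideals are two-sided.* The first claim is the additivity of heights. The second holds because $f\otimes f'$ and $f'\otimes f$ differ by braidings.

(c) *If $\mathrm{Hom}(W\boxtimes\overline{\mathbb 1},R)\neq0$, then $\mathrm{Hom}(W,A)\ne0$.* To see this, choose an epimorphism $P\to W$ with $P$ projective. A non-zero morphism $W\boxtimes\overline{\mathbb 1}\to R$ is represented by a non-zero $f:P\to J_0$ with two properties: the image of $f$ in $J_0/\mathbb 1$ is negative, and the image of $\ker(P\to W)$ under $f$ is negative. The first gives $\mathrm{im}\,f\subset A$. The second then shows that $f$ factors through $W$.

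*Step 2: $R$ is a simple right module.* Let $L\subset R$ be a minimal right ideal. The kernel of the module morphism $R\to L^*\otimes L$ annihilates $L$, so it is zero by (b). Hence Lemma 2.3 applies to right $R$-modules in $\mathcal F$.

Suppose that $L\ne R$, and let $P\in\mathcal F$ be non-zero and projective. The epimorphism $P\otimes R\to P\otimes(R/L)$ splits. The mate of a section is a non-zero morphism of modules
$$P^*\otimes P\otimes(R/L)\to R.$$
Since $L$ is two-sided, the image of this morphism is annihilated by $L$. This contradicts (b).

*Step 3: submodules of free modules.* Let $\mathcal C_0$ act on $R$-modules through the first factor of $\mathcal F$. Let $\mathcal M$ consist of the subquotients of the modules $W\triangleright R$, for $W\in\mathcal C_0$. It has enough projectives, obtained as the largest quotients in $\mathcal M$ of projective $R$-modules. A projective object of $\mathcal M$ is a subquotient of some $W\triangleright R$, and hence a subobject of it. By Step 2, Lemma 2.3 applies to $\mathcal M$ over $\mathcal C_0$.

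Consequently, if $N\subset W\triangleright R$ is a submodule, then $P_0\triangleright N$ is a summand of $(P_0\otimes W)\triangleright R$. It also surjects onto $N$. So every non-zero such $N$ contains a non-zero subobject of the form $W'\boxtimes\overline{\mathbb 1}$.

*Step 4: conclusion.* The identity of $Y$ defines a non-zero morphism $Y\boxtimes\overline Y\to R$. Its mate extends to a non-zero morphism of modules
$$(\mathbb 1\boxtimes\overline Y)\otimes R\to Y^*\triangleright R.$$
By (a), all composition factors $S\boxtimes\overline{S'}$ of its image satisfy $\mathrm{ht}\,S\le0$. By Step 3, the image contains some $W\boxtimes\overline{\mathbb 1}\ne0$, and then $\mathrm{ht}\,W\le0$. The mate of this inclusion is a non-zero morphism $(Y\otimes W)\boxtimes\overline{\mathbb 1}\to R$. We conclude by (c). ∎

## Chapter 4. Cartan categories

In this chapter we filter $A$-modules by height, and we show that the graded pieces form a semisimple category. Left duals in $\mathcal E$ are denoted $M^\vee$.

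### 4.1. Height filtration

**Lemma 4.1.** *Let $M,N\in\mathcal E$ be simple. Then:*

1. $\mathrm{ht}\,M^\vee=-\mathrm{ht}\,M$;
2. *every simple factor of $M\otimes_AN$ has height $\mathrm{ht}\,M+\mathrm{ht}\,N$;*
3. $\mathrm{Ext}^1_{\mathcal E}(N,M)=0$ *if* $\mathrm{ht}\,N<\mathrm{ht}\,M$.

*Proof.* Proposition 3.4 gives a non-zero morphism $W\otimes M\to A$ with $\mathrm{ht}\,W\le-\mathrm{ht}\,M$. It is $A$-linear by Lemma 3.2, so it yields a non-zero morphism $\Phi(W)\to M^\vee$. Since $M^\vee$ is simple, $\mathrm{ht}\,M^\vee\le-\mathrm{ht}\,M$. The reverse inequality holds because $A$ is a quotient of $M^\vee\otimes M$.

A simple factor of $M\otimes_AN$ has height at most $\mathrm{ht}\,M+\mathrm{ht}\,N$. The same bound for $N^\vee\otimes_AM^\vee$, together with (1), gives (2). Finally, the group in (3) equals $\mathrm{Ext}^1_{\mathcal E}(M^\vee\otimes_AN,A)$, which vanishes by Proposition 3.3. ∎

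Call a module *pure of height $\lambda$* if all its simple factors in $\mathcal E$ have height $\lambda$. A subobject generates a submodule of the same height. So a pure module has no non-zero subobject of smaller height. By Lemma 3.2 it is local, and its twist is $A$-linear.

**Definition 4.2.** The *Cartan category* $\mathcal T\subset\mathcal E$ is the full subcategory of finite direct sums of pure modules.

By Lemma 4.1, $\mathcal T$ is a tensor category graded by $G\times\mathbb R$. It is braided by $\gamma$, and it inherits a twist $\theta$ from $\mathcal C$.

For $M\in\mathcal E$, let $M_{\le\lambda}$ be its largest subobject of height at most $\lambda$, and define $M_{<\lambda}$ similarly. These are submodules. The quotient $M/M_{\le\lambda}$ has no simple submodule of height at most $\lambda$. By Lemma 4.1(3), it has no such simple factor either. Hence $\mathrm{gr}_\lambda M=M_{\le\lambda}/M_{<\lambda}$ is pure, and
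$$\mathrm{gr}=\bigoplus_\lambda\mathrm{gr}_\lambda:\mathcal E\to\mathcal T$$
is exact and faithful. It is monoidal, by Lemma 4.1(2) and the biexactness of $\otimes_A$. It is the identity on $\mathcal T$. By naturality, it sends $\gamma_{M,x}$ to the braiding of $\mathrm{gr}\,M$ with $x$. We set $F=\mathrm{gr}\circ\Phi$.

**Remark 4.3.** Let $S\in\mathcal C$ be simple of height $\lambda$. The pure module $\nabla(S)=\mathrm{gr}_\lambda\Phi(S)$ has exactly one composition factor of height $\lambda$ in $\mathcal C$. So it is a simple module, with socle $S$. A simple module containing $S$ is a quotient of $\Phi(S)$, and hence equals $\nabla(S)$. Thus $\nabla$ is a $Z$-equivariant bijection between the simple objects of $\mathcal C$ and those of $\mathcal T$.

If $g$ is generic, then $\nabla(S)=S$ for $S\in\mathcal C_g$. Lemma 3.2 then shows that forgetting the action is an equivalence $\mathcal T_g\simeq\mathcal C_g$. In particular, $\mathcal T_g$ is semisimple.

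### 4.2. Pivotal structure

A twist determines a pivotal structure $p=u\circ\theta$, where $u$ is the Drinfeld morphism [EGNO15, Sections 8.9–8.10]. This applies to both $\mathcal C$ and $\mathcal T$.

**Lemma 4.4.** *The functor $F:\mathcal C\to\mathcal T$ is pivotal.*

*Proof.* The composites $\kappa_Y=p_{F(Y)}^{-1}\circ F(p_Y)$ form a monoidal natural automorphism of $F$. We must show that it is the identity.

Let $\pi:\Phi(Y)\to x$ be a morphism of $\mathcal E$ with $x\in\mathcal T$. Naturality of $e$ in its second variable, the equality $e_{\Phi(Y),x^\vee}=\gamma_{\Phi(Y),x^\vee}$, and naturality of $\gamma$ give
$$\pi^{\vee\vee}\circ\Phi(u_Y)=u_x\circ\pi.$$
Naturality of $\theta$ gives $\pi\circ\Phi(\theta_Y)=\theta_x\circ\pi$. Hence $\mathrm{gr}(\pi)\circ\kappa_Y=\mathrm{gr}(\pi)$. In particular, $\kappa_Y$ is the identity on the piece of $F(Y)$ of maximal height.

Now let $Y$ be homogeneous. Choose a generic simple $V$ such that $Y\otimes V$ is generic, and let $\pi:\Phi(V)\to V$ be the action. The morphism
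$$a=\mathrm{id}\otimes\pi:\Phi(Y\otimes V)\to\Phi(Y)\otimes_AV=Y\otimes V$$
satisfies $\mathrm{gr}(a)\circ\kappa_{Y\otimes V}=(\kappa_Y\otimes\mathrm{id})\circ\mathrm{gr}(a)$.

Let $W\subset Y\otimes V$ be the sum of the simple summands of height $\lambda$. The automorphism $\kappa_{Y\otimes V}$ is the identity on the top piece of $F(W)$, and $\mathrm{gr}(a)$ maps this piece onto $\mathrm{gr}_\lambda(Y\otimes V)$. Since $\lambda$ is arbitrary, $\kappa_Y\otimes\mathrm{id}_V$ is the identity. ∎

### 4.3. Semisimplicity

**Proposition 4.5.** *The category $\mathcal T$ is semisimple.*

*Proof.* The elements $h\in G$ with $\psi(h,\ker\xi)=1$ form a subgroup of finite index, so one of them is generic. For this $h$, choose a function $\varphi:\mathbb R\to\Bbbk^*$ with $\varphi(\lambda+\xi(k))=\psi(h,k)\varphi(\lambda)$. Set
$$\mu(Y)=\sum_\lambda\varphi(\lambda)\dim_{\mathcal T}\big(\mathrm{gr}_\lambda\Phi(Y)\big).$$
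The object $F(\sigma(k))$ is pure of height $\xi(k)$, and it has dimension $\dim\sigma(k)$ by Lemma 4.4. So $\mu$ is a linear form on $K_h$, and $\mu(\mathbb 1)\ne0$. By Lemma 1.3(1), there is a projective $P$ with $\mu(P)\neq0$.

Now $P$ is a summand of some $W\otimes V^*$ with $W$ generic. The object $F(W)$ is projective in $\mathcal T$ by Remark 4.3, and hence so is $F(P)$. Thus $\mathcal T$ has a projective object $x$ of non-zero dimension. The unit is a summand of $x\otimes x^\vee$, so it is projective, and $\mathcal T$ is semisimple. ∎

## Chapter 5. Yetter–Drinfeld modules

This chapter contains the proof of Theorem A, followed by its consequences for the extended TQFT. We call a Hopf algebra $B\in\mathcal T_0$ *connected* if $B=\mathbb 1\oplus B^+$ with $B^+$ negative.

### 5.1. Reconstruction

**Proposition 5.1.** *There are a connected Hopf algebra $B$ in $\mathcal T$ and a monoidal equivalence between $\mathcal E$ and left $B$-modules in $\mathcal T$. It identifies $\mathrm{gr}$ with the forgetful functor, and $\mathcal T$ with the trivial modules.*

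*Proof.* For $x\in\mathcal T$ simple, the exact functor $\mathrm{Hom}(x,\mathrm{gr}(-))$ is represented by the projective cover of $x$ in $\mathcal E$. So $\mathrm{gr}$ has a left adjoint. Being exact and faithful, it is monadic. Its monad is a Hopf monad, since $\mathrm{gr}$ is a monoidal functor between rigid categories [BV07]. The monoidal section $\mathcal T\subset\mathcal E$ is an augmentation of this monad.

By [BLV11, Theorem 5.7], an augmented Hopf monad on $\mathcal T$ has the form $B\otimes-$ for a Hopf algebra $(B,s)$ in the Drinfeld center of $\mathcal T$. Here $B=\mathrm{gr}\,Q$, where $Q$ is the projective cover of the unit of $\mathcal E$. The top piece of $Q$ is a semisimple quotient, so it is the unit. Hence $B$ is connected.

For a trivial module $x$, the braiding $B\otimes x\to x\otimes B$ is $B$-linear, because it is the image of $\gamma$. The action on its target is defined using $s_x$. Precomposing the linearity identity with the unit of the regular module shows that $s_x$ equals the braiding. So $B$ is a Hopf algebra in the braided category $\mathcal T$. ∎

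### 5.2. Coinduced modules

Let $B$ be any connected Hopf algebra in $\mathcal T$, and set $\mathcal Y(B)={}^B_B\mathcal{YD}(\mathcal T)$. We use three standard facts.

- The braided tensor category $\mathcal Y(B)$ is the full subcategory of the Drinfeld center of $B$-modules on which the half-braiding with trivial modules is the braiding of $\mathcal T$ [Be97].
- A $B$-submodule generated by a subcomodule is a Yetter–Drinfeld submodule. This follows from the compatibility condition.
- The forgetful functor from $\mathcal Y(B)$ to $B$-modules has a right adjoint $\mathrm{Co}(M)=B\otimes M$, with cofree coaction and adjoint action [LW21, Theorem 3.13].

**Lemma 5.2.** *If $\mathrm{Co}(x)$ is simple for all simple $x\in\mathcal T_g$, then $\mathcal Y(B)_g$ is semisimple, and the $\mathrm{Co}(x)$ are its distinct simple objects.*

*Proof.* The ideal $B^+$ lowers heights, so simple $B$-modules are trivial. A simple Yetter–Drinfeld module maps non-trivially to some such $x$, and hence embeds in $\mathrm{Co}(x)$. The modules $\mathrm{Co}(x)$ are distinguished by their top pieces $x$.

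The top piece is a subcomodule, so it generates $\mathrm{Co}(x)$ as a $B$-module. Comparing lengths shows that $\mathrm{Co}(x)$ is free, and hence projective over $B$. An extension of $\mathrm{Co}(x)$ by $\mathrm{Co}(x')$ therefore splits over $B$. So the counit $\mathrm{Co}(x')\to x'$ extends $B$-linearly to it, and adjunction gives a retraction in $\mathcal Y(B)$. ∎

**Lemma 5.3.** *Let $Y$ be a non-zero object of a tensor category, and let $\mathrm{ev}':Y\otimes Y^\vee\to\mathbb 1$ be a non-degenerate pairing. If a natural endomorphism of the identity functor equals $\mathrm{coev}\circ\mathrm{ev}'$ on $Y\otimes Y^\vee$, then $Y$ is simple.*

*Proof.* Let $0\ne Y'\subset Y$. The endomorphism preserves $Y'\otimes Y^\vee$, on which $\mathrm{ev}'$ is surjective. So $\mathrm{coev}$ factors through $Y'\otimes Y^\vee$, which means that $\mathrm{id}_Y$ factors through $Y'$. ∎

### 5.3. Main equivalence

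*Proof of Theorem A.* Let $B$ be given by Proposition 5.1. Since $e_{\Phi(Y),x}=\gamma_{\Phi(Y),x}$ for $x\in\mathcal T$, we have an exact braided functor $\Phi:\mathcal C\to\mathcal Y(B)$. Its composite with the forgetful functor is $F$, which is pivotal by Lemma 4.4.

Let $V$ be a generic simple object. Encircling by the objects $\Phi(U)$ extends $E_h$ to a natural endomorphism of the identity of $\mathcal Y(B)$. By (1.1) and Lemma 5.3, $\Phi(V)$ is simple.

As an object of $\mathcal E$, the module $V\otimes A$ is projective, and $V$ is its only simple quotient, with multiplicity one. So it is the projective cover $B\otimes V$ of $V$. The projection onto $V$ gives a non-zero morphism $\Phi(V)\to\mathrm{Co}(V)$. This morphism is injective, and both sides have underlying object $B\otimes V$, so it is an isomorphism. By Lemma 5.2, $\Phi$ is an equivalence in every generic degree.

Now let $g$ be arbitrary, and choose $a$ and $V$ as in Remark 1.2. Every object of $\mathcal C_g$ is the cokernel of a morphism between objects of the form $W\otimes V^*$, with $W\in\mathcal C_{g+a}$. For $Y\in\mathcal C_g$ we have
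$$\mathrm{Hom}(W\otimes V^*,Y)=\mathrm{Hom}(W,Y\otimes V),$$
which is a morphism space in generic degree. By left exactness, $\Phi$ is fully faithful on $\mathcal C_g$. Similarly, every object of $\mathcal Y(B)_g$ is the cokernel of a morphism between objects $\Phi(W)\otimes\Phi(V^*)$. So $\Phi$ is essentially surjective.

The simple objects were described in Remark 4.3. Finally, let $x$ be simple and transparent in $\mathcal T_0$. With trivial action and coaction, it is a Yetter–Drinfeld module which is transparent in $\mathcal Y(B)_0$. By Lemma 1.3(2), it is $F(\sigma(k))$ for some $k$. ∎

### 5.4. Circles and pairs of pants

The extended TQFT assigns to a circle of degree $g$ the projective objects of $\mathcal C_g$, up to graded Morita equivalence [De17, Proposition 7.1]. Its generic state spaces are computed from the fusion rules of generic simple objects [De17, Section 7.5]. We can now describe both.

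**Corollary 5.4.**

1. *The injective hull of a simple object $S$ has a filtration which starts with $\nabla(S)$ and continues with objects $\nabla(S')$ of greater height.*
2. *If $V,V',W$ are generic simple objects, then*
$$\mathrm{Hom}_{\mathcal C}(W,V\otimes V')\cong\mathrm{Hom}_{\mathcal T}(W,B\otimes V\otimes V').$$

*Proof.* An injective object $J$ is a summand of $J\otimes A$ in $\mathcal C$. By Proposition 4.5, the layers of the height filtration of $J\otimes A$ are sums of objects $\nabla(S')$. These are indecomposable, so the same holds for $J$ by the Krull–Schmidt theorem. If $J$ has socle $S$, its first layer is $\nabla(S)$.

For (2), the module $V\otimes V'=\Phi(V)\otimes_AV'$ has associated graded $B\otimes V\otimes V'$. If its degree equals that of $W$, it is semisimple in $\mathcal C$, and Remark 4.3 applies. Otherwise both sides vanish. ∎

## Chapter 6. Nichols algebras

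In this chapter we degenerate $B$ and follow the invariants along the degeneration. Recall that a Nichols algebra is an $\mathbb N$-graded Hopf algebra, with $\mathbb 1$ in degree zero, which is generated in degree one and whose primitive part is its degree one part $v$. It is determined by $v$, and denoted $\mathfrak B(v)$.

### 6.1. Degeneration

Consider all Hopf algebra structures on the object $B$ with the given unit and counit. Using as coordinates the product, the coproduct, the antipode, and its inverse, they form an affine variety. The group $H=\mathrm{Aut}_{\mathcal T}(B^+)$ is a product of general linear groups, and it acts on this variety. Let $b$ be the given structure, and let $b_0$ be a point of a closed orbit in $\overline{Hb}$.

**Lemma 6.1.** *The structure $b_0$ is a Nichols algebra.*

*Proof.* A connected Hopf algebra has two finite Hopf filtrations. The radical filtration is given by the powers of $B^+$. Its associated graded is generated in degree one, and hence by primitives. The coradical filtration is dual to the radical filtration of $B^\vee$. Its associated graded has primitives only in degree one.

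Since $\mathcal T$ is semisimple, both filtrations split. So each associated graded is a limit along a one-parameter subgroup of $H$. As the orbit of $b_0$ is closed, both are isomorphic to $b_0$. The second one is therefore generated by its primitives, so it is a Nichols algebra. ∎

We write $\mathfrak B(v)$ for this Hopf algebra, and we set $\mathcal C'=\mathcal Y(\mathfrak B(v))$. A generic simple object $V$ of $\mathcal C$ corresponds to the object $\mathrm{Co}(V)$ of $\mathcal C'$.

**Proposition 6.2.** *The category $\mathcal C'$ is a modular $G$-category relative to $(Z,X)$, with the same sets $\Theta_g$, modified dimensions, and parameter $\zeta$ as $\mathcal C$. Every $(1,1)$-tangle colored by generic simple objects has the same value in $\mathcal C$ and in $\mathcal C'$.*

*Proof.* Consider the objects $\mathrm{Co}(V)$, their duals, and their tensor products, as the Hopf structure varies. Their underlying objects and duality morphisms are fixed. Their actions, coactions, braidings, and inverse braidings are regular functions of the Hopf structure, and they are equivariant under $H$. The pivotal structure $p$ of $\mathcal T$ is natural, so it is also equivariant. Hence any equation between composites of these morphisms which holds at $b$ holds on $\overline{Hb}$.

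By Theorem A, the following statements hold at $b$, and therefore at $b_0$:

1. the morphism $p$ is linear and colinear on every generic $\mathrm{Co}(V)$;
2. equation (1.1) holds, with the numbers $\mathrm d(V)$ and $\zeta$ of $\mathcal C$;
3. every $(1,1)$-tangle colored by generic simple objects acts by the same scalar as in $\mathcal C$.

The objects $F(\sigma(k))$, with trivial action and coaction, define $\sigma$ in $\mathcal C'$. They have the same double braidings $\psi$ and trivial twist. They act freely on simple objects, because a simple object embeds in some $\mathrm{Co}(x)$ and has top piece $x$.

By (2) and Lemma 5.3, the generic objects $\mathrm{Co}(V)$ are simple. By Lemma 5.2, $\mathcal C'$ is semisimple in generic degrees. As in Remark 1.2, every object is a quotient of a sum of objects $\mathrm{Co}(V')\otimes\mathrm{Co}(V)^\vee$. So (1) shows that $p$ is a pivotal structure on all of $\mathcal C'$. By (3), the associated twist is compatible with duality on generic simple objects. It is then compatible on their duals, tensor products, and quotients, so $\mathcal C'$ is ribbon.

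The natural endomorphism $E_h$ of $\mathrm{Co}(V)\otimes\mathrm{Co}(V)^\vee$ has image $\mathbb 1$. It is therefore non-zero on exactly one indecomposable summand $P_0$, whose top and socle are both $\mathbb 1$. Thus $\mathcal C'$ is unimodular. A unimodular ribbon tensor category with enough projectives has a non-zero modified trace $\mathrm t'$ on projective objects [GKP22].

Let $\mathrm d'$ be the associated dimension. Taking the trace of (2) gives
$$\mathrm t'_{P_0}(E_h)=\zeta\,\mathrm d'(V)/\mathrm d(V).$$
The left-hand side does not depend on $V$, and $\mathrm d'(V)\neq0$. After rescaling $\mathrm t'$ we have $\mathrm d'=\mathrm d$, and (2) becomes the relative modularity condition. ∎

### 6.2. Invariants of 3-manifolds

We recall the definition from [De17, Sections 3.1–3.2]. A *generic stabilization* inserts a fixed link with Kirby colors along a curve on which $\omega$ is generic. A *projective stabilization* replaces part of a $V$-colored edge by $(\mathrm{id}_V\otimes\mathrm{ev}'_U)\circ s$, where $U$ is simple of sufficiently generic degree and $s$ is a section.

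After these operations, one slides the $U$-colored edge over a surgery link $L$ until all its meridians are generic. For connected $M$, the invariant is then
$$\mathrm{CGP}_{\mathcal C}(M,T,\omega,n)=\mathcal D^{-1-\ell}\,\delta^{\,n-\mathrm{sign}(L)}\,F'(L_\omega\cup\tilde T).$$
Here $\ell$ is the number of components of $L$, the link $L_\omega$ carries Kirby colors, and $\tilde T$ is the stabilized graph. The renormalized invariant $F'$ is the modified trace of a cutting presentation. The constants satisfy $\mathcal D^2=\Delta_-\Delta_+$ and $\delta=\mathcal D/\Delta_-$, where $\Delta_\pm$ are values of $(1,1)$-tangles with generic colors.

*Proof of Theorem B.* By Proposition 6.2, the categories $\mathcal C$ and $\mathcal C'$ have the same Kirby colors and the same constants $\Delta_\pm$. We choose the same square root $\mathcal D$. They also have the same invariant $F'$ on links colored by generic simple objects.

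It remains to perform projective stabilization without coupons. Expand the Kirby colors, and let $V$ be the color of the chosen edge. By Lemma 1.3(3), every generic degree contains a simple $U$ with $\chi_V(U)\neq0$. This scalar is the same in both categories, and
$$s=\chi_V(U)^{-1}\,(c_{U,V}c_{V,U}\otimes\mathrm{id}_{U^*})\circ(\mathrm{id}_V\otimes\mathrm{coev}_U)$$
is a section. With this choice $L_\omega\cup\tilde T$ is a linear combination of links colored by generic simple objects, with the same coefficients in both categories. The two invariants therefore agree. ∎

### 6.3. Diagonal type

We use Angiono's theorem [An13]: in characteristic zero, a finite-dimensional connected graded Hopf algebra in Yetter–Drinfeld modules over a finite abelian group is a Nichols algebra as soon as it is generated in degree one.

*Proof of Theorem C.* Let $x\in\mathcal T$ be simple. By hypothesis, $x\otimes x^\vee$ is a sum of objects $F(\sigma(k))$. Since $Z$ acts freely, it is the unit. So $x$ is invertible.

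The group $\Lambda$ of simple objects of $\mathcal T_0$ contains $Z$ as a transparent subgroup of finite index. Its torsion subgroup has height zero, so it lies in $Z$. The self-braiding is a quadratic form on $\Lambda$ with values in roots of unity, and on the torsion subgroup it is a character with values $\pm1$. It is therefore the diagonal of a bicharacter which factors through a finite quotient of $\Lambda$. A pointed braided category is determined by its quadratic form [EGNO15, Section 8.4]. So $B$ can be viewed as a Hopf algebra in Yetter–Drinfeld modules over a finite abelian group.

Let $v$ be the primitive part of $B$, and let $w=B^+/(B^+)^2$. Apply Angiono's theorem to the radical filtrations of $B$ and $B^\vee$. It shows that the radical and coradical filtrations of $B$ have associated graded $\mathfrak B(w)$ and $\mathfrak B(v)$ respectively.

In particular, $v$ generates $B$, so $v\to w$ is surjective. Then $\mathfrak B(w)$ embeds in $\mathfrak B(v)$. Both have the dimension of $B$, so $v\to w$ is an isomorphism.

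The kernel of the surjection from the tensor algebra of $v$ onto $B$ is therefore a coideal contained in degrees at least two. The largest such coideal defines $\mathfrak B(v)$ [HS20]. So $B$ surjects onto $\mathfrak B(v)$, and equality of dimensions gives $B\cong\mathfrak B(v)$. ∎
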